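\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\zz}{[z^{\pm1}]}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\TR}{TR}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Wh}{Wh}
\DeclareMathOperator{\holink}{holink}

\newtheorem{Theorem}{Theorem}
\newtheorem*{TheoremOne}{Theorem \ref{thm:Example}}
\newtheorem*{TheoremTwo}{Theorem \ref{thm:Excision}}
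\newtheorem{Lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Remark}[Lemma]{Remark}

\begin{document}

\begin{frontmatter}

\title{Topological Bordism of Witt-Spaces is not a Homology Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bordism of piecewise-linear Witt-spaces is a generalized homology theory. We show that this fails in the topological category. In every dimension $n\geq 17$ with $n\equiv 1 \bmod 4$ there is a closed, locally triangulable Witt-space with a map to the circle which cannot be made transverse to a point, even after a bordism through arbitrary homotopically stratified Witt-spaces. Hence excision fails for Witt-bordism of topological pseudomanifolds, of CS-sets and of Quinn's manifold homotopy stratified sets, and Siegel's computation of Witt-bordism does not carry over to any of them. The proof has three parts: a pairing between finiteness obstructions and representations which commutes with all transfers, a resulting family of mod~$2$ bordism invariants, and a construction by surgery of spaces which realize these invariants independently.
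\end{abstract}

\begin{keyword}
Bordism \sep Witt-spaces \sep Homotopically stratified spaces \sep Stratified transversality \sep Negative K-theory
\MSC[2020] 55N22 \sep 55N33 \sep 57N75 \sep 57N80 \sep 19D35
\end{keyword}

\end{frontmatter}

\section{Introduction}\label{sec:Intro}

Witt-spaces are the singular spaces whose rational intersection homology satisfies Poincar\'e duality locally. Siegel \cite{Siegel} showed that in the pl-category their bordism is a generalized homology theory, which is connective $KO$-homology at odd primes. Bordism of topological manifolds is a homology theory as well. In both cases the excision axiom rests on transversality.

It is natural to ask for one theory containing both, with all topological Witt-spaces as cycles. Rabel \cite{Rabel} took up this problem for the manifold homotopy stratified sets (MHSS) of Quinn \cite{QuinnHSS}. He proved transversality when meeting strata differ in dimension by at least five and certain Whitehead groups of the links vanish. From this he obtained a homology theory and topologically invariant L-classes for a restricted class of spaces. The general case was left open.

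A failure of transversality would not settle it. Excision only needs transversality \emph{up to bordism}, and a Witt-bordism may change the fundamental groups of links, subdivide strata and create new ones. We show that an obstruction survives all such changes.

\begin{TheoremOne}
(Shortened version, see \S\ref{sec:Defs}.) For every $n\geq17$ with $n\equiv1\bmod 4$ there is a closed, locally triangulable $n$-dimensional Witt-space $X$ with a map to $S^1$ which is not Witt-bordant over $S^1$ to any space that can be cut. In particular it is not bordant over $S^1$ to a pl Witt-space.
\end{TheoremOne}

So the unified theory does not exist, whichever of the usual notions of topological stratified space one adopts.

\begin{TheoremTwo}
(Shortened version, see \S\ref{sec:Defs}.) Bordism of Witt-spaces fails the excision axiom for locally triangulable spaces, for topological pseudomanifolds, for CS-sets and for MHSS. In each case the map from pl Witt-bordism of $S^1$ has infinitely generated cokernel in the degrees above.
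\end{TheoremTwo}

The invariant has the following origin. The failure of integral duality at a prime $\ell$ is measured by the peripheral sheaf $\cP$ of Goresky and Siegel \cite{GoreskySiegel}, which is self-dual. If $X\to S^1$ can be cut, the Euler characteristic of the cut with coefficients in $\cP$ depends only on the ranks of the stalks. It does not change when the monodromy of $\cP$ is replaced by a Galois conjugate, in the sense of Brauer characters. The parity of this Euler characteristic can still be defined when there is no cut, but it may then change under conjugation. The change is our invariant. It is computed from the $K_{-1}$-components of the finiteness obstructions of the strata.

The main difficulty in proving bordism invariance is that the strata of a bordism have arbitrary fundamental groups, whose negative K-theory is unknown. In \S\ref{sec:Pairing} an $\ell$-adic trace argument reduces what we need to the Farrell--Jones conjecture for $\GL_N(\Z)$, which is a theorem \cite{BLRR}.

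Lower K-theory has long been known to obstruct triangulations, mapping-cylinder neighborhoods and boundaries of stratified spaces. See Anderson--Hsiang \cite{AndersonHsiang}, Quinn \cite{QuinnEnds,QuinnHSS}, Steinberger--West \cite{SteinbergerWest} and Connolly--Vajiac \cite{ConnollyVajiac}, and see Madsen--Rothenberg \cite{MadsenRothenberg} for equivariant transversality. Those obstructions lie in groups which depend on the links. What is new here is an invariant of unrestricted Witt-bordism. Several of our tools are adapted from elsewhere. The torsors of \S\ref{sec:Pairing} are versions of Turaev's Euler structures \cite{Turaev} and Drinfeld's dimension torsors \cite{Drinfeld}. The use of Frobenius on traces goes back to Bass \cite{Bass}, see also \cite{BerrickHesselholt}. Our classes in $K_{-1}$ come from Carter's arithmetic description \cite{Carter}, and the compactification of a periodic surgery construction follows Hambleton--Pedersen \cite{HPDihedral}.

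\section{Definitions and Statement of Results}\label{sec:Defs}

We use MHSS as in \cite{Rabel}, with collared boundary and compactly dominated local holinks. By a \emph{stratum} we mean a connected component of a stratum. The strata of a compact MHSS and the fibers of its holinks are finitely dominated \cite[\S\S2--3]{QuinnHSS}, \cite{HughesTeardrops}.

\begin{Definition}\label{def:Witt}
A \emph{Witt-space} is a compact MHSS with dense, oriented top-strata and no strata of codimension one, such that on its interior the orientation induces a self-duality of the rational lower-middle perversity Deligne sheaf \cite{GM}. It is \emph{locally triangulable} if it is locally stratified homeomorphic to a pl stratified pseudomanifold.
\end{Definition}

For pseudomanifolds this is Siegel's condition on links. The MHSS Witt-spaces of \cite{Friedman,Rabel} satisfy it. Locally triangulable spaces are topological pseudomanifolds in the sense of \cite{GM}, these are CS-sets, and CS-sets are MHSS.

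\begin{Definition}\label{def:Cut}
Let $X$ be closed and $f:X\to S^1$ continuous. We say that $(X,f)$ \emph{can be cut} if $X=X_\geq\cup X_\leq$, where the two closed pieces meet in a stratified bicollared subspace which is the boundary of each, and where $-1\notin f(X_\geq)$ and $1\notin f(X_\leq)$.
\end{Definition}

This is a cut between $f^{-1}(1)$ and $f^{-1}(-1)$ in the sense of \cite{Rabel}. One exists if $X$ is pl, or if $f$ is the projection of a product $X_0\times S^1$.

\begin{Theorem}\label{thm:Example}
Let $n\geq 17$ and $n\equiv1\bmod4$. For each prime $\ell\equiv7\bmod8$ there is a closed, locally triangulable $n$-dimensional Witt-space $X_\ell$ with a map $f:X_\ell\to S^1$, such that no Witt-space bordant to $X_\ell$ over $S^1$ can be cut. Here the bordism may be any Witt-space in the sense of Def.~\ref{def:Witt}. Apart from local triangulability, the same holds for $n=13$.
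\end{Theorem}

Call a class $\cC$ of Witt-spaces a \emph{bordism class} if it is closed under stratified homeomorphism, reversal of orientation, products with compact oriented manifolds, and gluing along pieces of the boundary which belong to $\cC$. The groups $\Omega^{\cC}_*(-,-)$ are defined as usual, with cycles, bordisms and their boundary pieces in $\cC$. They satisfy the homotopy and exactness axioms, see \cite[\S4]{Rabel}.

\begin{Theorem}\label{thm:Excision}
If a bordism class $\cC$ contains one of the spaces $X_\ell$, then $\Omega^{\cC}_*$ does not satisfy excision. If $\cC$ contains all locally triangulable Witt-spaces, then the cokernel of
\[
\Omega_n^{\mathrm{pl\text{-}Witt}}(S^1)\longrightarrow\Omega_n^{\cC}(S^1)
\]
is not finitely generated for $n\geq17$, $n\equiv1\bmod4$. This applies to the Witt-spaces among locally triangulable spaces, topological pseudomanifolds, CS-sets and MHSS.
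\end{Theorem}

Both results rest on the following invariants.

\begin{Theorem}\label{thm:Invariant}
For each prime $\ell\equiv7\bmod8$ there is an invariant $I_\ell(X,f)\in\Z/2$ of closed odd-dimensional Witt-spaces over $S^1$, such that:
\begin{enumerate}[(a)]
\item It is additive under disjoint union and independent of the orientation.
\item It vanishes if $X$ bounds a Witt-space over $S^1$.
\item It vanishes if $(X,f)$ can be cut.
\end{enumerate}
\end{Theorem}

The algebra behind Theorem \ref{thm:Invariant} is in \S\ref{sec:Pairing} and its proof is in \S\ref{sec:Invariant}. The links of the examples are built in \S\ref{sec:Links} and the examples themselves in \S\ref{sec:Examples}. Theorems \ref{thm:Example} and \ref{thm:Excision} are proved in \S\ref{sec:Application}.

\section{A Pairing on Finiteness Obstructions}\label{sec:Pairing}

Fix a prime $\ell\equiv 7\bmod 8$. Let $k$ be an algebraic closure of $\F_\ell$, let $\WW$ be its ring of Witt vectors and $\sigma$ the Frobenius of $\WW$. Fix two ring homomorphisms $r,r'$ from the algebraic integers to $k$ with
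\[
r'(\sqrt2)=-r(\sqrt2)\in\F_\ell .
\]
We write $\cO$ for the integers of a number field, which is enlarged whenever necessary. All constructions commute with such enlargements.

Let $B$ be a connected space of CW-type and $\pi=\pi_1B$. Spaces with finitely many components are treated componentwise. \emph{Local systems} are local systems of chain complexes, that is, modules over $\Z[\Omega B]$. For $R=\cO$ or $k$, let $G_0(B;R)$ be the Grothendieck group of local systems of perfect $R$-complexes. It agrees with that of the representations of $\pi$ on finitely generated $R$-modules. Derived base change gives two maps $r,r':G_0(B;\cO)\to G_0(B;k)$. We will pair $K_0(\Z\pi\zz)$ with $\ker r$.

\begin{Definition}
A \emph{perfect functional} on $B$ is a functor $C(V)=M\otimes_{\Z[\Omega B]}V$ on local systems, where $M$ is a perfect module over $\Z[\Omega B]\zz$. Equivalently $C(V)=\Hom(M^\vee,V\zz)$. It has a class $[C]\in K_0(\Z\pi\zz)$.
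\end{Definition}

For a map $\varphi:B\to B'$, the composite $C\varphi^*$ is a perfect functional on $B'$. Let $p:E\to B$ be a fibration with finitely dominated fibers. Then fiberwise cohomology $p_*$ commutes with sums, so $p^*$ preserves perfect objects and $Cp_*$ is a perfect functional on $E$. This is the \emph{transfer} of $C$.

For a field $F$ and a perfect complex $A$ over $F\zz$, let $\Delta(A)$ be the set of generators of the determinant line $\det A$, modulo $F^\times$. Multiplication by $z$ makes it a $\Z$-torsor. For complexes over $\cO\zz$ we define $\Delta$ using the fraction field. The localization of $\cO$ at a prime is a discrete valuation ring, and over its Laurent ring $\det A$ has a generator, unique up to constants and powers of $z$. Reducing this generator identifies $\Delta(A)$ with $\Delta(rA)$, and likewise with $\Delta(r'A)$.

The assignment $V\mapsto\Delta(C(V))$ is additive on exact triangles. It therefore defines a map $\delta$ from the K-theory spectrum of local systems of perfect $R$-complexes to $\Sigma H\Z$. Writing $\widetilde G(C;R)$ for $\pi_0$ of the fiber of $\delta$, we get exact sequences
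\[
\Z\longrightarrow\widetilde G(C;R)\longrightarrow G_0(B;R)\longrightarrow0,
\]
compatible with $r$ and $r'$. For $R=k$ the first map is injective. Indeed, by the theorem of the heart \cite{Barwick} and d\'evissage, the relevant $K_1$ is a sum of copies of the torsion group $k^\times$.

\begin{Definition}
A \emph{splitting} for $C$ is a homomorphism $t:\widetilde G(C;k)\to\WW$ extending the inclusion $\Z\subset\WW$. An \emph{Euler structure} over $A=\Z$ or $\F_\ell$ is a path in the K-theory space of $A[\Omega B]\zz$ from $C$ to a point coming from $A[\Omega B]$.
\end{Definition}

An Euler structure exists exactly when $[C]$ comes from $K_0(A\pi)$. It trivializes $\delta$ for coefficients in $A$-algebras, compatibly with base change. In particular it gives a $\Z$-valued splitting. We call a group \emph{linear} if it embeds in some $\GL_N(\Z)$.

\begin{Lemma}\label{lem:Linear}
If $\Gamma$ is linear, then every perfect functional on $B\Gamma$ has an Euler structure over $\F_\ell$.
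\end{Lemma}

\begin{proof}
The linear group $\Gamma\times\Z$ satisfies the K-theoretic Farrell--Jones conjecture with coefficients \cite{BLRR}. By \cite{DQR} the family of subgroups may be reduced to the finite groups $F$ and the groups $F\rtimes\Z$. In the group algebra of either, the radical of $\F_\ell F$ generates a nilpotent ideal with regular noetherian quotient. So these algebras have no negative K-groups, and $K_0(\F_\ell F)\to K_0(\F_\ell[F\rtimes\Z])$ is onto. Hence $K_0(\F_\ell[\Gamma\times\Z])$ is generated by classes induced from finite subgroups, and these lie in $\Gamma$.
\end{proof}

For arbitrary groups we need a substitute for Euler structures. For a square matrix $a$ over $k$, let $\beta(a)\in\WW$ be the sum of the Teichm\"uller lifts of its eigenvalues. If $\tilde a$ is any lift of $a$ to $\WW$, the usual congruence for ghost components reads
\begin{equation}\label{eq:Ghost}
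\beta(a)\equiv\sigma^{-i}\tr\big(\tilde a^{\,\ell^i}\big)\pmod{\ell^{i+1}}.
\end{equation}
For $V\in G_0(B;k)$, the Brauer character $g\mapsto\beta_g(V):=\beta(g|V)$ is the character of a virtual representation $\hat V$ on $\WW$-lattices which has finite monodromy and reduces to $V$. This is the Brauer lift \cite[\S18.4]{Serre}; Schur indices over the fraction field of $\WW$ are trivial.

\begin{Definition}
An \emph{atom} is a homomorphism $\sigma^j\beta_g:G_0(B;k)\to\WW$ with $j\in\Z$ and $g\in\pi$. A homomorphism is \emph{atomic} if it is a uniform $\ell$-adic limit of integer combinations of atoms. An element $g$, and any atom $\sigma^j\beta_g$, is \emph{quasi-unipotent} if the eigenvalues of $g$ are roots of unity in every representation $\pi\to\GL_N(\Z)$.
\end{Definition}

On a finite quotient of $\pi$ an atom is evaluation at an $\ell$-regular conjugacy class, and the Brauer character table is invertible modulo $\ell$. So distinct atoms are linearly independent modulo $\ell$. An atomic homomorphism is thus uniquely a sum $\sum c_aa$ over atoms, with $c_a\in\Z_\ell$ tending to zero. We call it quasi-unipotent if only quasi-unipotent atoms occur.

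\begin{Lemma}\label{lem:Atoms}
Atoms have the following properties.
\begin{enumerate}[(i)]
\item Whether an atom is quasi-unipotent does not depend on the choice of $g$. All other atoms have infinite $\sigma$-orbits.
\item Quasi-unipotent atoms vanish on $r'(\ker r)$.
\item Let $p:E\to B$ be a fibration with finitely dominated fibers. If $\mu$ is atomic, so is $\mu p_*$. If $\mu$ is quasi-unipotent, so is $\mu p_*$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) Suppose $\beta_g=\sigma^j\beta_h$ with $j\geq0$, and let $\rho:\pi\to\GL_N(\Z)$. The $\ell$-regular parts of $g$ and $h^{\ell^j}$ are conjugate in each $\GL_N(\Z/2^m)$. The $\ell$-part $\ell^b$ of the order of this group is independent of $m$. So $\rho(g)^{\ell^b}$ and $\rho(h)^{\ell^{b+j}}$ have the same characteristic polynomial. This gives the first claim, and taking $h=g$, $j>0$ gives the second.

(ii) Let $r\Theta=0$ and let $g$ be quasi-unipotent. The eigenvalues of $g$ on $\Theta$ form a virtual multiset of roots of unity which cancels under $r$. Two roots of unity have the same image under $r$ exactly when their quotient has $\ell$-power order. The same is true for $r'$, so the multiset cancels under $r'$.

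(iii) It suffices to treat $\mu=\beta_g$. Let $F$ be the fiber. The Reidemeister trace of the monodromy of $g^{\ell^i}$ on $F$ is a finite sum $\tau_i$ of elements of $\pi_1E$, with integer coefficients, such that $\tr(g^{\ell^i}|p_*U)=\tr(\tau_i|U)$ for all representations $U$ on lattices. By \eqref{eq:Ghost},
\[
\beta_g(p_*V)\equiv\sigma^{-i}\tr(\tau_i|\hat V)\pmod{\ell^{i+1}}.
\]
The right side is an integer combination of atoms, so $\beta_gp_*$ is atomic.

Now let $g$ be quasi-unipotent. Identify elements of $\pi_1E$ which have the same trace on all lattices over rings of algebraic integers. This does not affect traces on $\hat V$. Write $\tau_i=\sum n_jh_j$ with distinct $h_j$ and $n_j\neq0$. We must show that $h_1$, say, is quasi-unipotent.

The eigenvalues of $g$ on $H^*(F;U)$ are roots of unity and $F$ is finitely dominated. Hence there is a constant $c$ with
\[
|\tr(\tau_i|U)|\leq c\operatorname{rank}U
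\]
for all such lattices $U$. Their characters span a ring which separates the $h_j$, so some complex linear combination of characters is $1$ at $h_1$ and $0$ at the other $h_j$. Multiplying by it gives $|\tr(h_1|U)|\leq c'\operatorname{rank}U$ for all $U$. In particular $\tr(h_1|\Sym^mU)$ grows at most polynomially in $m$. Thus $1/\det(1-s\,h_1|U)$ has no pole with $|s|<1$, and all eigenvalues of $h_1$ have absolute value at most $1$. For a $\Z$-lattice $U$ they are roots of unity by Kronecker's theorem.
\end{proof}

\begin{Lemma}\label{lem:AtomicSplitting}
Each perfect functional $C$ has a distinguished non-empty set of splittings, called \emph{atomic}, which is a torsor under the atomic homomorphisms. Moreover:
\begin{enumerate}[(i)]
\item If $t$ is an atomic splitting, then $\sigma t-t$ is an atomic homomorphism.
\item Splittings given by Euler structures over $\F_\ell$ are atomic.
\item If $t$ is atomic for $C$, then $t\varphi^*$ and $tp_*$ are atomic for $C\varphi^*$ and $Cp_*$. Atomic splittings can be added along exact triangles of functionals.
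\end{enumerate}
\end{Lemma}

\begin{proof}
We use the $\ell$-typical theory $\TR$. It receives a natural multiplicative trace from non-connective K-theory, and the trace is fixed by the Frobenius of $\TR$ \cite{BGT}. One has $\TR(k)=H\WW$, with Frobenius $\sigma$ \cite{HesselholtMadsen}. For $A=\F_\ell[\Omega B]$, the spectrum $\TR(A)$ is connective, and $\pi_0$ of each of its finite stages is generated by Verschiebungen of Teichm\"uller classes of elements $a\in\F_\ell\pi$ \cite{Hesselholt}.

Apply the Bass--Heller--Swan boundary and the trace to $C$:
\[
K(A\zz)\longrightarrow\Sigma K(A)\longrightarrow\Sigma\TR(A).
\]
We obtain a point of a connected space. Choose a path from it to the base point. Local systems of perfect $k$-complexes are exact functors from perfect $A$-modules to perfect $k$-complexes, so their K-theory pairs this sequence with the corresponding one for $k$. For $k$ the composite is the determinant torsor $\Delta$ followed by $\Z\subset\WW$: both maps are trivialized on $K(k)$ and give the degree in $z$ on $K_1$. So the path is a null-homotopy of $\delta$ with values in $\Sigma H\WW$ and defines a splitting.

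Two paths differ by an element of $\pi_0\TR(A)$. The $j$-fold Verschiebung of the Teichm\"uller class of $a$ changes the splitting by $V\mapsto\ell^j\sigma^{-j}\beta(a|V)$. This is atomic, by \eqref{eq:Ghost} applied to a lift $\tilde a\in\Z\pi$ acting on $\hat V$. Modulo any power of $\ell$ the change of splitting is a finite sum of such terms, so it is atomic. Define the atomic splittings to be those which differ from the splitting of a path by an atomic homomorphism.

Frobenius takes a path with splitting $t$ to one with splitting $\sigma t$, which gives (i). An Euler structure provides a path, which gives (ii). Part (iii) follows from naturality and additivity of the construction, together with Lemma \ref{lem:Atoms}(iii).
\end{proof}

Call an atomic splitting $t$ \emph{normalized} if $\sigma t-t$ is quasi-unipotent. The splitting of an Euler structure is normalized, since it is $\Z$-valued. If $t$ is normalized, then so is $t\varphi^*$, and so is $tp_*$ by Lemma \ref{lem:Atoms}(iii).

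\begin{Lemma}\label{lem:Normalized}
Normalized splittings exist. On the preimage of $r'(\ker r)$ in $\widetilde G(C;k)$ they all agree and take values in $\Z$.
\end{Lemma}

\begin{proof}
\emph{Existence.} Let $t$ be atomic and $y=\sigma t-t$. The \emph{mass} of $y$ on a $\sigma$-orbit of atoms is the sum of its coefficients there. On a linear quotient $\Gamma$ of $\pi$, Lemma \ref{lem:Linear} gives a $\Z$-valued atomic splitting $s$. There $y=(\sigma-1)(t-s)$, so all masses on $\Gamma$ vanish.

Let $a$ be an atom which is not quasi-unipotent, and let $m\geq1$. Only finitely many other orbits carry a coefficient of $y$ which is non-zero modulo $\ell^m$. Choose representatives $a_1,\dots,a_q$ for them. Take a linear quotient on which $a$ is not quasi-unipotent. There $a$ has infinite orbit, so for each $i$ there is at most one $j$ for which $\sigma^ja$ and $a_i$ become equal. These two atoms are distinguished by a finite quotient of $\pi$. After enlarging the linear quotient by these finite quotients, the orbit of $a$ stays distinct from the orbits of all $a_i$. Hence the mass of $y$ on the orbit of $a$ is divisible by $\ell^m$. As $m$ is arbitrary, it is zero.

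The partial sums of $y$ along each such orbit therefore tend to zero in both directions. They define an atomic $\mu$ such that $y-(\sigma-1)\mu$ is quasi-unipotent. Then $t-\mu$ is normalized.

\emph{Uniqueness.} If $\mu$ is the difference of two normalized splittings, then $(\sigma-1)\mu$ is quasi-unipotent. So the coefficients of $\mu$ are constant along each orbit which is not quasi-unipotent. These orbits are infinite and the coefficients tend to zero, so $\mu$ is quasi-unipotent. Now apply Lemma \ref{lem:Atoms}(ii).

\emph{Integrality.} Any $\Theta\in\ker r$ comes from a linear quotient $\Gamma$. It lies in $\ker r$ there, since $G_0(B\Gamma;k)\to G_0(B;k)$ is injective. By uniqueness on $B\Gamma$ we may compute with the $\Z$-valued splitting $s$.
\end{proof}

\begin{Definition}\label{def:Pairing}
For $\Theta\in\ker r$ choose a lift $\widetilde\Theta\in\widetilde G(C;\cO)$ and a normalized splitting $t$. Then $r\widetilde\Theta$ lies in $\Z\subset\widetilde G(C;k)$, and we put
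\[
\langle C,\Theta\rangle:=r\widetilde\Theta-t(r'\widetilde\Theta)\in\Z .
\]
\end{Definition}

Changing the lift changes both terms by the same integer, so this is well-defined. Given a character $w:\pi\to\{\pm1\}$, let $C^\dagger$ be the dual functional. Its value on $V$ is the dual of $C(V^*\otimes w)$, with $z$ replaced by $z^{-1}$.

\begin{Lemma}\label{lem:Pairing}
The pairing has the following properties.
\begin{enumerate}[(i)]
\item It is additive in $[C]$ and in $\Theta$, and vanishes if $[C]$ comes from $K_0(\Z\pi)$.
\item $\langle C\varphi^*,\Theta\rangle=\langle C,\varphi^*\Theta\rangle$ and $\langle Cp_*,\Theta\rangle=\langle C,p_*\Theta\rangle$.
\item $\langle C^\dagger,\Theta^*\otimes w\rangle=\langle C,\Theta\rangle$.
\item If $\pi$ is finite, then $\ker r=\ker r'$, and $\langle C,\Theta\rangle$ depends only on the character of $\Theta$ and the component of $[C]$ in $K_{-1}(\Z\pi)$.
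\end{enumerate}
\end{Lemma}

\begin{proof}
Additivity and (ii) hold because these operations preserve normalized splittings. An Euler structure over $\Z$ supplies both $\widetilde\Theta$ and $t$, and with these choices both terms in Def.~\ref{def:Pairing} vanish. This completes (i).

For (iii), sending a generator to its dual identifies $\Delta(C(V))$ with $\Delta(C^\dagger(V^*\otimes w))$. This commutes with multiplication by $z$, since $z$ is inverted twice, and with base change. By (ii) we may pass to a linear quotient through which $\Theta$ and $w$ factor. There we compute the two sides with an Euler structure over $\F_\ell$ and its dual.

In (iv), either kernel consists of the classes whose character vanishes on $\ell$-regular elements. Classes with zero character are torsion \cite{Swan}, and so are the Nil-summands of $K_0(\Z\pi\zz)$ \cite{Weibel}. Both therefore pair to zero.
\end{proof}

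\section{The Bordism Invariant}\label{sec:Invariant}

Let $X$ be a compact MHSS and $f:X\to S^1$ a map. If $X$ has a boundary, we count the strata of the boundary as separate strata. A complex of sheaves is \emph{constructible} if it is locally constant on strata with perfect stalks.

Let $j:T\to X$ and $i:S\to X$ be distinct strata with $S\subset\overline T$. Let $p$ and $e$ be the evaluations from $\holink(S\cup T,S)$ to $S$ and $T$. By tameness and the fibration property, the intersections of $T$ with the neighborhoods of a point of $S$ are pro-homotopy equivalent to the fiber of $p$ \cite{QuinnHSS}. Hence
\begin{equation}\label{eq:Link}
i^*j_*V\simeq p_*e^*V
\end{equation}
naturally in the local system $V$; all functors are derived. So the sheaves $j_*V$ and the sheaves $j_!V$ each generate the constructible complexes. Local cohomology is essentially constant and finitely generated for the former, and local cohomology with compact supports is so for the latter. Thus constructible complexes are cohomologically constructible, and Verdier duality $\DD$ is an involution on them \cite[Ch.~V]{Borel}. It is given by
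\[
\DD j_!V=j_*(V^*\otimes w_T)[\dim T],
\]
where $w_T$ is the orientation character.

Their Grothendieck group is $\mathcal{G}(X;R)=\bigoplus_TG_0(T;R)$, and $\DD$ commutes with $r$. Let $V\zz_f$ denote $V\zz$ with the monodromy of a loop $\gamma$ multiplied by $z^{\deg f\gamma}$. Then
\[
C_T(V):=R\Gamma_c(T;V\zz_f)
\]
is a perfect functional on $T$. By Poincar\'e duality its class is, up to sign and orientation twist, the Wall finiteness class of $T$ over $\Z[\pi_1T\times\Z]$. For $\Theta\in\mathcal{G}(X;\cO)$ with $r\Theta=0$ put
\[
\langle X,\Theta\rangle:=\sum_T\langle C_T,\Theta|_T\rangle .
\]

\begin{Lemma}\label{lem:Duality}
$\langle X,\DD\Theta\rangle=\langle X,\Theta\rangle$.
\end{Lemma}

\begin{proof}
We may assume $\Theta=j_!\Theta_T$ for one stratum $T$, of dimension $d$. Then $\DD\Theta=j_*\Theta'$ with $\Theta'=(-1)^d\,\Theta_T^*\otimes w_T$. Consider $C^T(V):=R\Gamma(X;j_*V\zz_f)$. By \eqref{eq:Link}, the skeleta of $X$ filter $C^T$ with quotients $C_T$ and the $C_Sp_*e^*$. Lemma \ref{lem:Pairing}(i) and (ii) give
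\[
\langle X,\DD\Theta\rangle=\langle C_T,\Theta'\rangle+\sum_S\langle C_S,p_*e^*\Theta'\rangle=\langle C^T,\Theta'\rangle .
\]
Poincar\'e duality on $T$ says $C_T^\dagger=C^T[d]$, so Lemma \ref{lem:Pairing}(iii) finishes the proof.
\end{proof}

Now let $X$ be the interior of a Witt-space of dimension $n$. Let $\cA$ be its lower-middle Deligne sheaf over $\Z_{(\ell)}$, in degree zero on the top-strata, and put $\cA'=\DD\cA[-n]$. Along a stratum of codimension $c$, the stalks of $\cA$ lie in degrees at most $\lfloor c/2\rfloor-1$, and $i^!\cA'$ lies in degrees at least $\lceil c/2\rceil+1$. So the orientation extends uniquely to a map $\cA\to\cA'$, which is its own dual by uniqueness.

The cone $\cP_0$ of this map is the peripheral complex of \cite{GoreskySiegel}. By the Witt condition its stalk cohomology is finite. The composition factors of its cohomology sheaves, tensored with $k$, define the \emph{peripheral class} $\cP\in\mathcal{G}(X;k)$.

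Dualizing the defining triangle gives $\DD\cP_0[-n]\simeq\cP_0[-1]$. On sheaves of $\F_\ell$-modules, duality over $\Z_{(\ell)}$ is duality over $\F_\ell$ shifted by $[-1]$. Therefore
\begin{equation}\label{eq:Peripheral}
\DD\cP=(-1)^n\cP .
\end{equation}
The monodromy of $\cP$ is finite on each stratum. Since the decomposition map of a finite group is onto \cite[\S16.1]{Serre}, there is $\cB\in\mathcal{G}(X;\cO)$ with $r\cB=\cP$.

\begin{Definition}\label{def:Invariant}
Let $X$ be a closed Witt-space of odd dimension. Then $r(\cB+\DD\cB)=0$ by \eqref{eq:Peripheral}, and we put
\[
I_\ell(X,f):=\langle X,\cB+\DD\cB\rangle\bmod 2 .
\]
\end{Definition}

\begin{proof}[Proof of Theorem \ref{thm:Invariant}]
Two choices of $\cB$ differ by some $\Theta\in\ker r$. By Lemma \ref{lem:Duality} the pairing changes by $2\langle X,\Theta\rangle$, so $I_\ell$ is well-defined. Part (a) is clear.

For (b) let $X=\partial W$ over $S^1$, and let $j$ and $i$ be the inclusions of the interior and the boundary. Choose a lift $\cB$ of the peripheral class of the interior and put $\Theta=\cB-\DD\cB$. As $\dim W$ is even, $r\Theta=0$. Clearly $\DD\Theta=-\Theta$.

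Restrict to a level of the collar. This takes the peripheral class of $W$ to that of $X$, and it anticommutes with $\DD$. So $\Theta$ restricts to a class $\Theta_X=\cB_X+\DD\cB_X$ as in Def.~\ref{def:Invariant}, and
\[
\DD j_!\Theta=-j_*\Theta=-j_!\Theta-i_*\Theta_X .
\]
Lemma \ref{lem:Duality} for $W$ now gives $\langle X,\Theta_X\rangle=-2\langle W,j_!\Theta\rangle$, which is even.

For (c), the two pieces of a cut and their intersection are compact MHSS, because the intersection is bicollared. So each stratum $T$ is a union of two finitely dominated pieces with finitely dominated intersection, and $f$ is null-homotopic on both. By Mayer--Vietoris $[C_T]$ comes from $K_0(\Z\pi_1T)$, and Lemma \ref{lem:Pairing}(i) applies.
\end{proof}

By the same lemma, a stratum of finite homotopy type never contributes to $I_\ell$.

\section{Symmetries of Links}\label{sec:Links}

In the examples, $\ell+1$ sheets of codimension six will meet along a stratum of codimension seven. This section constructs their links and the monodromy.

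Let $V=\F_\ell^2$ with its symplectic form. As $\ell\equiv7\bmod8$, the quaternion group $Q$ of order $16$ embeds in $\SL_2(\Z_\ell)$, and so acts on $V$. Its central element acts as $-1$, and its elements of order $8$ have trace $\pm\sqrt2$. Let $D_{2\ell}$ be the dihedral group of maps $s\mapsto\pm s+b$ of $\F_\ell$, with sign character $\sgn$. Diffeomorphisms in this section preserve the orientation.

\begin{Lemma}\label{lem:Links}
There exist
\begin{itemize}
\item a closed simply-connected $5$-manifold $L$ with $H_2(L)=V$, and a finite $2$-group $H\subset\pi_0\Diff(L)$ with image $Q$ in $\SL(V)$,
\item a compact simply-connected $6$-manifold $Y$ with $\partial Y=L\times(\F_\ell\cup\{\infty\})$, such that $H_2(Y)$ is a finite $\ell$-group and $H_3(Y)=H_4(Y)=0$,
\item a finite group $G\subset\pi_0\Diff(Y)$,
\end{itemize}
such that the image of $G$ in $\pi_0\Diff(\partial Y)$ is
\[
G'=\{(d,h_0,h_\infty)\in D_{2\ell}\times H\times H\mid \bar h_\infty=\sgn(d)\,\bar h_0\text{ in }Q\}.
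\]
Here $d$ permutes the components indexed by $\F_\ell$, the class $h_0$ acts on each of them, and $h_\infty$ acts on the last component.
\end{Lemma}

\begin{proof}
\emph{Finiteness.} We first note that $\pi_0\Diff(M\text{ rel }\partial M)$ is finite for manifolds $M=L$ or $Y$ with the stated homology. By Cerf's theorem \cite{Cerf} we may count pseudo-isotopy classes. There are finitely many homotopy classes, since the groups $H^i(M,\partial M;\pi_iM)$ are finite, apart from the degree when $M=L$. Each contains finitely many pseudo-isotopy classes, by the surgery sequence of $M\times I$ and $H^3(M,\partial M;\Q)=0$.

\emph{The manifold $L$.} Let $L$ be the simply-connected spin $5$-manifold with $H_2(L)=V$. Every automorphism of its linking form is induced by a diffeomorphism \cite{Barden}. Take for $H$ a Sylow $2$-subgroup of the preimage of $Q$.

\emph{An invariant Lagrangian.} Let $\cK\subset\F_\ell^{\ell+1}$ consist of the vectors $((u(s))_{s\in\F_\ell},u_\infty)$, where $u$ is a polynomial of degree at most $(\ell-1)/2$ and $u_\infty$ is its coefficient in that degree. Since $\sum_su(s)v(s)=-u_\infty v_\infty$, we have $\cK=\cK^\perp$. As $(\ell-1)/2$ is odd, $D_{2\ell}$ preserves $\cK$ if it acts by $\sgn$ on the last coordinate. So $V\otimes\cK\subset H_2(\partial Y)$ is a $G'$-invariant Lagrangian for the linking form. Let $U$ be the quotient and $\partial Y\to K(U,2)$ the resulting map. Here $\partial Y$ denotes the prescribed boundary.

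\emph{An invariant null-bordism.} The mod $\ell$ cohomology of $K(U,2)$ in degrees at most $8$ is the free graded-commutative algebra on $U^*$ in degree $2$ and its Bockstein in degree $3$. It follows that the integral homology groups $H_2$, $H_5$ and $H_6$ are dual to $U^*$, $\Lambda^2U^*$ and $\Sym^3U^*$. In degrees $5$ and $6$, the oriented and spin bordism groups of $K(U,2)$ agree. The group $\Omega_5$ is $H_5$, and $\Omega_6$ is an extension of $H_6$ by $H_2$.

The class of $\partial Y$ in $H_5$ is the dual linking form restricted to $U^*$, which vanishes. So $\partial Y$ bounds over $K(U,2)$. Its oriented null-bordisms, up to bordism rel boundary, form a torsor under the $\ell$-group $\Omega_6$, and $G'$ acts on this torsor. The normal subgroup $\{d=1\}$ is a $2$-group, so it has a fixed point. It contains an element acting as $-1$ on $U$, hence on $H_2$ and $H_6$, so the fixed point is unique. It is therefore fixed by all of $G'$.

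\emph{The manifold $Y$.} Represent the fixed class by a spin manifold $Y$. After surgery, $Y$ is simply-connected and $H_2(Y)=U$. Then $H_2(Y,\partial Y)=0$, so $H_4(Y)=0$ and $H_3(Y)$ is free. In the exact sequence
\[
0\to H_3(Y)\to H_3(Y,\partial Y)\to V\otimes\cK\to0,
\]
the torsion of the middle group has order $|U|=|V\otimes\cK|$. So the intersection form is unimodular. Splitting off copies of $S^3\times S^3$ as in \cite{WallSix}, we arrange $H_3(Y)=0$.

\emph{Extension.} We use the following theorem of Kreck \cite[Thms.~3, 5, Cor.~4]{Kreck}. Let two compact simply-connected spin $6$-manifolds have the same Euler characteristic and maps to $K(U,2)$ which are isomorphisms on $H_2$. Then a diffeomorphism of their boundaries over $K(U,2)$ extends, provided the closed manifold obtained by gluing is null-bordant over $K(U,2)$. As the class of $Y$ is fixed by $G'$, every element of $G'$ extends over $Y$. Let $G$ be the preimage of $G'$. It is finite by the first step.
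\end{proof}

Let $G_a\subset G$ be the stabilizer of the component $a\in\{0,\infty\}$, so $G_\infty=G$. It acts on that component through the surjection $h_a:G_a\to H$. We regard representations of $D_{2\ell}\times Q$ as representations of $G$ via the surjection $(d,\bar h_0)$. The group $Q$ has two faithful irreducible characters $\chi$ and $\chi'$. They are real and are exchanged by $\sqrt2\mapsto-\sqrt2$. We name them so that $\chi$ reduces to $V$ under $r$. Then $\chi'$ reduces to $V$ under $r'$.

\section{Construction of the Examples}\label{sec:Examples}

We first construct a surgery obstruction which is non-trivial over $G$ but vanishes on both kinds of sheets. The involution on Laurent rings is $\bar z=z^{-1}$.

\begin{Lemma}\label{lem:Form}
There is a nonsingular skew-quadratic form on a finitely generated projective $\Z G\zz$-module $P$ such that:
\begin{enumerate}[(i)]
\item For $a=0,\infty$, transfer to $G_a$ followed by induction along $h_a$ takes its class to zero in $L^p_6(\Z H\zz)$.
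\item If $\Theta\in G_0(BG;\cO)$ lies in $\ker r$ and has character $\theta$, then $\langle P,\Theta\rangle=\pm(\chi-\chi',\theta)$, the inner product of characters.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $x=\Q_\ell^2$, with $G$ acting through $Q\subset\SL_2(\Z_\ell)$. An invariant symplectic form makes $x$ a nonsingular skew-hermitian $\Q_\ell G$-module. So it is an orthogonal summand of $\mathsf H\otimes\Q_\ell$ for a free hyperbolic form $\mathsf H$ over $\Z G$. Let $u$ be the isometry of $\mathsf H\otimes\Q_\ell\zz$ which is multiplication by $z$ on $x$ and the identity on $x^\perp$. Patching over the arithmetic square at $\ell$ gives a nonsingular form on the projective module
\[
P:=\mathsf H\otimes\Z[\tfrac1\ell]\zz\ \cap\ u\big(\mathsf H\otimes\Z_\ell\zz\big).
\]
Its class is the image of $[u]$ under the Mayer--Vietoris boundary $L_7^h(\Q_\ell G\zz)\to L_6^p(\Z G\zz)$ \cite[\S6.3]{RanickiExact}.

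(i) Transfer and induction give the same construction for $H$, with $x$ replaced by $x_a=\Q_\ell H\otimes_{G_a}x$. The kernel of $h_\infty$ contains an element with $\sgn(d)=-1$ and $\bar h_0=-1$. It acts as $-1$ on $x$, so $x_\infty=0$.

The module $x_0$ is $x$ itself, regarded as an absolutely irreducible representation of $H$. Its form is unique up to a scalar. We scale the original form so that $x_0$ contains a self-dual lattice. Since $\ell\nmid|H|$, this lattice is projective, and so it is an orthogonal summand of a hyperbolic form over $\Z_\ell H$. By Witt's theorem the induced isometry is stably conjugate to one defined over $\Z_\ell H\zz$. Hence its boundary vanishes.

(ii) The module $P[1/\ell]$ has the basis of $\mathsf H$. This gives a point $e_0\in\Delta(P\otimes_GA)$ for every $\cO G$-lattice $A$, and so a lift $\widetilde\Theta$. The module $P\otimes\Z_\ell$ has the basis obtained by applying $u$. Over the completion of $\cO$ at $\ker r$ this gives a second point $e_1$. The difference $e_1-e_0$ is the degree of the determinant of $u$, namely
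\[
\dim(x\otimes_GA)=(\chi,\text{character of }A).
\]
The reduction of $e_1$ is defined, additively, for all representations over $k$. Since $r\Theta=0$, we get $r\widetilde\Theta=\pm(\chi,\theta)$. At the prime $\ker r'$ the character of $x$ corresponds to $\chi'$, so $r'\widetilde\Theta=\pm(\chi',\theta)$ with the same sign.
\end{proof}

Next we build an $11$-dimensional pl model $Z$. Let $N^+$ be an oriented $5$-dimensional thickening of a presentation complex of $G$, and let $N=\partial N^+$, so $\pi_1N=G$. As $N^+$ is homotopy equivalent to a $2$-complex, it carries a smooth $Y$-bundle with monodromy $G\subset\pi_0\Diff(Y)$. The fiberwise boundary is an $L$-bundle over the covers $N_a^+$ belonging to $G_0$ and $G_\infty$.

The $L$-bundle is trivial over loops in $\ker h_a$. So interior surgery on circles turns $N_a^+$ into a $5$-manifold $M_a$ with $\pi_1M_a=H$, and the bundle extends over the trace. Glue the $Y$-bundle over $N$ to the $L$-bundles over $M_0$ and $M_\infty$. The resulting closed $10$-manifold bounds the corresponding union of bundles over $N^+$ and the traces. Hence it bounds a simply-connected manifold $R$.

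Let $\Lambda$ be $Y$ with each boundary component coned off. Define
\[
Z:=(\text{$c\Lambda$-bundle over }N)\ \cup\ (\text{$cL$-bundles over }M_0,M_\infty)\ \cup\ R .
\]
Its singular strata are $N$, with link $\Lambda$, and open copies of $M_0$ and $M_\infty$, with link $L$. Only $N$ has odd codimension, and $IH_3(\Lambda)$ is a quotient of $H_3(Y)=0$. So $Z$ is a closed pl Witt-space.

Let $n=13+4m$ with $m\geq0$. The join $Z_m=S^{4m-1}*Z$ contains $D^{4m}\times Z$ as the complement of a neighborhood of $S^{4m-1}$. For $m=0$ it is $Z$. We abbreviate $A\times D^{4m}\times T^2$ by $A'$. All surgeries below are relative to the part lying over $\partial D^{4m}$.

\begin{Lemma}\label{lem:Twist}
There is a pl Witt-space $\hat Z$, assembled like $Z_m\times T^2$ from manifolds $\hat N$, $\hat M_a$, $\hat R$, and a stratum-preserving homotopy equivalence $h:\hat Z\to Z_m\times T^2$ relative to a neighborhood of $S^{4m-1}\times T^2$. It is a bundle map on the cone bundles. The Whitehead torsion of $h:\hat N\to N'$ has component
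\[
\kappa=\pm[P]+c\pm c^\dagger\in K_{-1}(\Z G)
\]
for some $c$, under the Bass--Heller--Swan projection from $\Wh(G\times\Z^2)$.
\end{Lemma}

\begin{proof}
Let $y,z$ generate $\pi_1T^2$. Write $P$ as an orthogonal summand of a free hyperbolic form. The isometry which is $y$ on $P$ and $1$ on the complement represents the image
\[
\alpha\in L^h_{7+4m}(\Z[G\times\Z^2])
\]
of $P$ under the product with a circle \cite{RanickiLaurent}. The torsion of this isometry has $K_{-1}$-component $[P]$. Wall realization \cite[Thm.~6.5]{WallBook} gives a normal cobordism with obstruction $\alpha$ from the identity of $N'$ to a homotopy equivalence $\hat N\to N'$. By the Rothenberg sequence, its torsion is that of the isometry up to sign and a term $c\pm c^\dagger$.

Attach the $G_a$-cover of this cobordism to $M_a'$. This gives a normal map to $M_a'$ which is a homotopy equivalence on the boundary. Its obstruction is obtained from $\alpha$ by transfer and induction along $h_a$, so it vanishes by Lemma \ref{lem:Form}(i). Surgery rel boundary gives homotopy equivalences $\hat M_a\to M_a'$.

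Pull back all bundles, both over the new manifolds and over the normal cobordisms. The $Y$-bundle and the $L$-bundles give a homotopy equivalence to $\partial R'$, together with a normal cobordism to the identity. Attaching this cobordism to $R'$ gives a surgery problem rel boundary with obstruction in
\[
L_n(\Z[\Z^2])\cong L_{n-1}(\Z)^2 .
\]
We remove this obstruction by summing, along circles, with products of $S^1$ and the pl Milnor manifold of dimension $n-1$. Then pl surgery gives $\hat R$.

The resulting map $h$ is a homotopy equivalence on each piece and on each common boundary. Choose inverses and homotopies successively on $N'$, $M_a'$ and $R'$, covering them by bundle maps at the first two steps. This shows that $h$ is a stratum-preserving homotopy equivalence. The links are unchanged, so $\hat Z$ is Witt.
\end{proof}

By transversality on $\hat N$, $\hat M_a$ and $\hat R$ in turn, we may assume that the composite of $h$ with the projection to $T^2$ is a stratified product near a small disc. Let $q:E\to\R^2$ be the $\Z^2$-cover of this composite. Choose one lift $D$ of the disc, centered at the origin, so that $q^{-1}(D)=Z''\times D$ for a pl Witt-space $Z''$.

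Let $\bar E=E\cup S^1_\infty$ be obtained by adding the circle of directions of $\R^2$. Neighborhoods of its points are the preimages of neighborhoods in the compactified plane. We treat $(S^{4m-1}\times\R^2)\cup S^1_\infty=S^{4m+1}$ as a single stratum. By Lemma \ref{lem:Compactify}, $\bar E$ is a MHSS, and it is locally triangulable if $m\geq1$.

\begin{Definition}\label{def:Example}
The space $X_\ell$ is obtained from $\bar E$ by removing $Z''\times\operatorname{int}D$ and collapsing $Z''\times\partial D$ onto $\partial D$. The map $f:X_\ell\to S^1$ is the angular coordinate of $q$.
\end{Definition}

The circle $\partial D$ is a stratum with link $Z''$. Both it and the remaining part $\Sigma$ of $S^{4m+1}$ have even codimension. So $X_\ell$ is a closed Witt-space of dimension $n$, locally triangulable for $n\geq17$. Write $X_N$ for the union of its strata of codimension seven. It maps to $BG$ through $\hat N$.

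\begin{Lemma}\label{lem:Wall}
The Wall class of $X_N$ in $K_0(\Z G\zz)$, with $z$ defined by $f$, has $K_{-1}$-component $\pm\kappa$.
\end{Lemma}

\begin{proof}
On $\Z^2$-covers, $h:\hat N\to N'$ becomes a homotopy equivalence bounded over $\R^2$. The group $K_1$ of $\Z G$-modules bounded over $\R^2$ is $K_{-1}(\Z G)$, and the bounded torsion is the Bass--Heller--Swan component $\kappa$ \cite{RanickiLower}.

Restrict this map to the part over $\R^2-\operatorname{int}D$. The source is then homotopy equivalent to $X_N$ and the target to the finite complex $N\times S^1$. Take cellular chains over $\Z[G\times\Z]$. The algebraic mapping cone is contractible modulo finitely generated modules. So its finiteness obstruction is the boundary of the torsion of the germ of $h$ at infinity. By additivity it is also, up to sign and free modules, the Wall class of $X_N$.

The K-theory of germs at infinity is the suspension of $S^1_+\wedge K(\Z G)$, and $K_{-1}(\Z G)$ maps isomorphically to its reduced part in degree one \cite{PedersenWeibel}. The boundary map to $K_0(\Z[G\times\Z])$ is the assembly map of the circle \cite{HPAssembly}. This is the Bass--Heller--Swan inclusion of $K_0(\Z G)\oplus K_{-1}(\Z G)$.
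\end{proof}

\section{Application to Bordism Theories}\label{sec:Application}

\begin{Lemma}\label{lem:Value}
We have $I_\ell(X_\ell,f)=1$, and $I_{\ell'}(X_\ell,f)=0$ for $\ell'\neq\ell$.
\end{Lemma}

\begin{proof}
On the top-strata $\cP=0$. On the strata of codimension six, the stalk of $\cA$ is $H^0(L)$, while that of $\cA'$ also contains the torsion group $H^3(L)\cong V$. So there $\cP=-V$, with monodromy in $H$. On $X_N$ the monodromy of $\cP$ factors through $G$. Choose $\cB$ to be zero on the top-strata, pulled back from $BH$ with character $-\chi$ in codimension six, and pulled back from $BG$ with some character $b$ on $X_N$. Put $\Theta=\cB+\DD\cB$.

The strata of codimension six are oriented and odd-dimensional. So $\Theta$ has character zero on them, and they do not contribute. Nor do $\partial D$ and $\Sigma$, which have the homotopy type of a circle.

The manifold $X_N$ is oriented and even-dimensional. By \eqref{eq:Link}, the character of $\Theta$ there is $b+\bar b$ plus the contribution of the $\ell+1$ adjacent sheets. By Lemma \ref{lem:Links} it is
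\[
\theta=b+\bar b+\chi\cdot(\mathrm{perm}+\sgn),
\]
where $\mathrm{perm}$ is the permutation character of $D_{2\ell}$ on $\F_\ell$.

As $\theta$ is real, the term $c\pm c^\dagger$ of $\kappa$ pairs to an even number by Lemma \ref{lem:Pairing}(iii) and (iv). Lemmas \ref{lem:Wall} and \ref{lem:Form}(ii) therefore give $I_\ell(X_\ell,f)\equiv(\chi-\chi',\theta)$. As $\chi$ and $\chi'$ are real, $b+\bar b$ contributes an even number. The remaining term is computed on $D_{2\ell}\times Q$:
\[
(\chi-\chi',\chi)_Q\cdot(1,\mathrm{perm}+\sgn)_{D_{2\ell}}=1\cdot1=1 .
\]

For $\ell'\neq\ell$, both $L$ and $\Lambda$ are homology spheres over $\Z_{(\ell')}$. So the peripheral class at $\ell'$ is supported on the closed set $\Sigma\cup\partial D$. We may choose $\cB$, and hence $\Theta$, with the same support, and these two strata do not contribute.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Example}]
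Take the spaces of Def.~\ref{def:Example}. By Lemma \ref{lem:Value} and Theorem \ref{thm:Invariant}(a) and (b), every Witt-space bordant to $X_\ell$ over $S^1$ has $I_\ell=1$. By (c) it cannot be cut.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Excision}]
Write $S^1=J\cup J'$ as a union of two closed arcs with common endpoints and $-1\notin J$. Excision and homotopy invariance would make
\[
\Omega^{\cC}_n(J',\partial J')\longrightarrow\Omega^{\cC}_n(S^1,J)
\]
surjective. By the exact sequence of the pair $(J',\partial J')$, every element of the source is represented by a product $X_0\times J'$. So for some $X_0$, the class $[X_\ell]-[X_0\times S^1]$ would vanish in $\Omega_n^{\cC}(S^1,J)$, and would thus come from $\Omega_n^{\cC}(J)$. Products can be cut, and a space mapping to $J$ has the cut with $X_\leq=\emptyset$. This contradicts Theorem \ref{thm:Example}.

For the second statement, the invariants $I_\ell$ define a homomorphism from $\Omega^{\cC}_n(S^1)$ to $\prod_\ell\Z/2$ which vanishes on pl Witt-spaces. By Lemma \ref{lem:Value} its image contains $\bigoplus_\ell\Z/2$. There are infinitely many primes $\ell\equiv7\bmod8$, so the cokernel is not finitely generated.
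\end{proof}

\begin{Remark}
The invariants have order two. They say nothing against the existence or topological invariance of L-classes, which are rational; see \cite{CSW,Rabel}. We do not decide whether pl and topological Witt-bordism agree after inverting $2$.
\end{Remark}

\appendix

\section{Properties of the Compactification}
\renewcommand{\thesection}{A}

This appendix verifies the local structure of the space $\bar E$ of \S\ref{sec:Examples} along the added circle.

\begin{Lemma}\label{lem:Compactify}
The space $\bar E$ is a compact MHSS. If $m\geq1$, every point of $S^{4m+1}$ has a neighborhood stratified homeomorphic to $\R^{4m+1}\times\mathring{c}Z$.
\end{Lemma}

\begin{proof}
The map $q$ is proper, so $\bar E$ is compact and metrizable. Away from $S^1_\infty$ it is pl. It remains to check the pairs of strata whose lower member is $S=S^{4m+1}$.

Since $\hat Z$ is compact, the lifts of $h$, of its inverse and of the homotopies to the $\Z^2$-covers are bounded over $\R^2$. So they extend continuously by the identity of $S^1_\infty$. We obtain a stratum-preserving homotopy equivalence rel $S$,
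\[
u:\bar E\longrightarrow(Z_m\times\R^2)\cup S^1_\infty=S^1*Z_m=S*Z,
\]
with an inverse $v$. The target is pl. Tameness and compact domination of local holinks pass to $\bar E$: first follow the homotopy $\mathrm{id}\simeq vu$, then the image under $v$ of the deformation in $S*Z$.

For the fibration property, let $\gamma$ range over a family of paths in a holink of $\bar E$ at $S$, and let $b_\tau$ be a homotopy of their starting points. Lift it in $S*Z$ to paths $\gamma'_\tau$ with $\gamma'_0=u\gamma$. Concatenate the homotopy from $\gamma$ to $vu\gamma$ with the paths $v\gamma'_{\tau'}$, $0\leq\tau'\leq\tau$. This gives a path $\lambda_\tau:[0,1]\to\holink$ from $\gamma$ to $v\gamma'_\tau$. Then
\[
\gamma_\tau(s):=\lambda_\tau\big(\max(0,1-s/\tau)\big)(s),\qquad\gamma_0:=\gamma,
\]
is a lift of $b_\tau$. It is continuous at $s=\tau=0$, because all nearby values are close to $b_0$. So $\bar E$ is a MHSS.

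All strata above $S$ have dimension at least five. By Quinn's isotopy extension theorem \cite[Thm.~1.1]{QuinnHSS}, the stratified homeomorphisms of $\bar E$ therefore act transitively on $S$. For $m\geq1$ the subset $S^{4m-1}\times\R^2$ of $S$ is non-empty, and its points have the stated neighborhoods by construction.
\end{proof}

\end{document}
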